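# An elementary proof that Hilbert's tenth problem is undecidable for function fields of characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Eisenträger's theorem on Hilbert's tenth problem for function fields of characteristic 2, including both of its definability statements. Frobenius orbits are detected by two Artin–Schreier equations, whatever the genus. Integrality at a prime is detected by an additive equation with explicit solutions, so no local–global principle is needed. The proof works in every positive characteristic. It uses only textbook algebra, the Riemann–Hurwitz formula, and the undecidability of Hilbert's tenth problem over $\mathbb N$.

## 1. Introduction

Throughout, $K$ is a function field in one variable of characteristic $p>0$, with constant field $k$, and $C$ is the algebraic closure of $\mathbb F_p$ in $K$. Primes of $K$ are trivial on $k$, and $\mathcal O_{\mathfrak p}$ is the valuation ring of a prime $\mathfrak p$. We put $\mathbb N=\{0,1,2,\dots\}$ and
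$$P(K)=\{(x,x^{p^s}) : x\in K,\ s\in\mathbb N\}.$$
A subset of $K^m$ is *diophantine* if it is a projection of the zero set of a polynomial over $K$.

**Theorem 1** (Eisenträger [Ei]). *Let $p=2$. Assume that $C$ has an extension of degree $2$, and that $K=k(u,w)$ with $u$ transcendental over $k$ and $w$ algebraic over $C(u)$. Let $G$ be the algebraic closure of $C(u)$ in $K$. Then:*

1. *$P(K)$ is diophantine.*
2. *There are an element $t\in G$, a prime $\mathfrak p$ of $K$ with $\operatorname{ord}_{\mathfrak p}t=1$, and a diophantine set $\mathrm{INT}(\mathfrak p)$ with $G\cap\mathcal O_{\mathfrak p}\subseteq \mathrm{INT}(\mathfrak p)\subseteq\mathcal O_{\mathfrak p}$.*
3. *Hilbert's tenth problem over $K$ is undecidable.*

We prove the following more general form.

**Theorem 2.** *Let $p$ be arbitrary. Let $\mathfrak p$ be any prime of $K$, let $t\in K$ satisfy $\operatorname{ord}_{\mathfrak p}t=1$, and let $G$ be the algebraic closure of $C(t)$ in $K$.*

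*(a) The set $\mathrm{Fr}=\{(x,x^{p^s},t^{p^s}):x\in K,\ s\in\mathbb N\}$ is diophantine with coefficients in $\mathbb F_p[t]$. Hence so is $P(K)$.*

*Assume moreover that $C$ has an extension of degree $p$. Then:*

*(b) There is a diophantine set $\mathrm{INT}(\mathfrak p)$ with $G\cap\mathcal O_{\mathfrak p}\subseteq \mathrm{INT}(\mathfrak p)\subseteq\mathcal O_{\mathfrak p}$.*

*(c) No algorithm decides whether a polynomial equation with coefficients in $\mathbb F_p[t]$ has a solution in $K$.*

*Theorem 2 implies Theorem 1.* Since $C$ is perfect, $C(u,w)$ is finite and separable over some subfield $C(z)$. Then $K/k(z)$ is finite and separable, so only finitely many primes ramify in it. The infinitely many monic irreducible polynomials $f\in\mathbb F_2[X]$ are separable and pairwise coprime. So for some such $f$, all zeros of $t=f(z)$ in $K$ are simple. Let $\mathfrak p$ be one of them. The fields $C(t)$ and $C(u)$ have the same algebraic closure in $K$, and Theorem 2 applies. ∎

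### Previous work

The strategy of defining Frobenius powers and integrality goes back to Denef [De] and Pheidas [Ph1, Ph2]. Rational function fields over finite fields were treated by Pheidas [Ph2] for odd $p$ and by Videla [Vi] for $p=2$. Shlapentokh [Sh] proved the analogue of Theorem 1 for odd $p$.

Eisenträger's proof first extends the constants to obtain a special element $t$. It then defines Frobenius powers in three stages, and quotes the integrality statement from [Sh]. Eisenträger and Shlapentokh [ES] later showed that $P(K)$ is always diophantine, and proved undecidability whenever $C\ne\overline{\mathbb F}_p$.

Pasten [Pa] found a much shorter definition of Frobenius orbits for odd $p$, based on Riemann–Hurwitz. Daans [Da] adapted it to $p=2$, and reproved the theorem of [ES] with coefficients in $\mathbb F_p[t]$ for any nonconstant $t$. This is the simplest earlier proof known to us.

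In characteristic 2, Daans uses the equations
$$1/F_j(x)+1/F_j(y)=h_j^2+h_j\qquad(1\le j\le M),$$
where the $F_j$ are distinct irreducible polynomials and $M$ grows with the genus. The argument needs Pasten's bound on the number of points where $x$ and $y$ take conjugate values, a separate lemma for constant $y$, and an estimate showing that enough $F_j$ exist [Da, Theorem 3.2, Lemmas 3.4 and 4.1].

For integrality, [Sh] and [ES] use norm equations, while [Da] builds on Dittmann's method [Di] of central simple algebras. These methods rest on local–global principles.

### What is new

The contribution is the proof. We claim no new undecidability result.

* **Two equations suffice for Frobenius orbits**, in every genus and characteristic (Lemma 3). The first has the shape used by Daans, and the use of Riemann–Hurwitz follows Pasten. The new second equation yields identity (3) below, which replaces all three auxiliary arguments just listed.
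* **Arbitrary elements are handled without case distinctions** (§2.2). We combine an auxiliary function from [Ei] with multiplication by $t$, as used in [Da]. One comparison of valuations then determines the exponent.
* **Integrality needs no class field theory** (§3). We return to the additive equation that Pheidas [Ph2] used for $\mathbb F_q(t)$. With a suitable exponent it works at every prime of $K$, and localization then gives all of $G\cap\mathcal O_{\mathfrak p}$. This step uses the degree-$p$ hypothesis of Theorem 1, so it does not reach the further constant fields covered by [ES, Da].

No result of the papers just discussed is assumed below.

### Conventions

Fix $\mathfrak p$ and $t$ as in Theorem 2. Write $v=\operatorname{ord}_{\mathfrak p}$ and $\mathcal O=\mathcal O_{\mathfrak p}$.

Since $v(t)$ is odd, two equations $f_1=f_2=0$ are equivalent to $f_1^2-tf_2^2=0$. The condition $z\ne0$ is equivalent to $\exists z'\,(zz'=1)$. We may therefore use systems, inequations and fractions in diophantine definitions.

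## 2. Frobenius powers

### 2.1. Two equations

Let $\bar K=\bar kK$, a function field over the algebraic closure $\bar k$ of $k$, and let $g$ be its genus. For $z\in\bar K$, let $\deg z$ be the degree of its pole divisor. The degree of a sum, product or quotient of two functions is at most the sum of their degrees.

If $z$ is not a $p$-th power in $\bar K$, then $\bar K/\bar k(z)$ is separable. The Riemann–Hurwitz formula [St, Ch. 3] then bounds its ramification indices $e_P$:
$$\sum_P(e_P-1)\le 2g-2+2\deg z. \tag{1}$$

Fix an integer $n\ge 8g+11$ prime to $p$, and put $F(X)=X^n-1$. For $x,y\in K$, let $E(x,y)$ be the following diophantine condition: $F(x)F(y)\neq0$, and there are $a,b\in K$ with
$$\frac1{F(x)}-\frac1{F(y)}=a^p-a,\qquad \frac x{F(x)}-\frac y{F(y)}=b^p-b. \tag{2}$$

**Lemma 3.** *Let $x\in K\setminus k$ and $y\in K$. Then $E(x,y)$ holds if and only if $y=x^{p^s}$ for some $s\in\mathbb Z$.*

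*Proof.* The elements $a^p-a$ form an additive group, and $f(z^p)-f(z)=f(z)^p-f(z)$ for $f\in\mathbb F_p(X)$. So replacing either $x$ or $y$ by its $p$-th power does not affect the solvability of (2), whether in $K$ or in $\bar K$. Since $E(x,x)$ holds, this proves "if".

For the converse, work in $\bar K$. A nonconstant function has positive degree, so its $p$-th root can be extracted only finitely often. We may thus assume that $x$ is not a $p$-th power, and that $y$ is either constant or not a $p$-th power. It suffices to show that now $x=y$. Put $d=\max(\deg x,\deg y)\ge1$.

For $z\in\{x,y\}$, let $D_z$ be the divisor of the *multiple* zeros of $F(z)$, counted with their multiplicities. If $z$ is constant, then $D_z=0$. Otherwise, since $F$ has simple roots, a zero of $F(z)$ of order $e$ has ramification index $e$ over $\bar k(z)$. As $e\le2(e-1)$ for $e\ge2$, inequality (1) gives $\deg D_z\le4(g-1+d)$. In either case, $D=D_x+D_y$ satisfies
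$$\deg D\le 8(g-1+d).$$

Let $\alpha$ and $\beta$ be the two left-hand sides in (2). The pole divisors of $1/F(z)$ and $z/F(z)$ are bounded by the zero divisor of $F(z)$. Moreover, $\alpha$ and $\beta$ have no simple poles, because every pole of $a^p-a$ has order divisible by $p$. Hence the pole divisors of $\alpha$ and $\beta$ are bounded by $D$.

Now use the identities
$$\frac{x-y}{F(x)}=\beta-y\alpha,\qquad \frac{x-y}{F(y)}=\beta-x\alpha. \tag{3}$$
Both right-hand sides have degree at most $d+\deg D$, and $\deg(x-y)\le2d$. If $x\ne y$, it follows that
$$nd=\max\bigl(\deg F(x),\deg F(y)\bigr)\le 3d+\deg D\le 11d+8g-8<(8g+11)d.$$
This contradicts the choice of $n$. ∎

### 2.2. Proof of Theorem 2(a)

For $x,y,T\in K$ with $y^p+T\ne0$, put
$$\xi=1+\frac{t^2}{x^p+t},\qquad \eta=1+\frac{T^2}{y^p+T}.$$
Since $v(x^p)\neq1$, we have $v(x^p+t)\le1$. Thus $\xi$ is defined and $0<v(\xi-1)<\infty$. In particular $v(\xi)=0$, and $t$, $\xi$ and $t\xi$ are all nonconstant. We claim that
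$$(x,y,T)\in\mathrm{Fr}\iff y^p+T\ne0\ \wedge\ E(t,T)\ \wedge\ E(\xi,\eta)\ \wedge\ E(t\xi,T\eta).$$

Suppose $y=x^q$ and $T=t^q$, where $q=p^s$. Then $y^p+T=(x^p+t)^q\neq0$ and $\eta=\xi^q$. The three conditions $E$ hold by Lemma 3.

Conversely, suppose the right-hand side holds. Lemma 3 gives $q,r,q'\in p^{\mathbb Z}$ with
$$T=t^q,\qquad \eta=\xi^{r},\qquad T\eta=(t\xi)^{q'}.$$
The middle equation gives $v(\eta)=0$, so $q=v(T)=v(T\eta)=q'$. In particular $q$ is an integer. Dividing the third equation by the first gives $\eta=\xi^q$, that is,
$$\frac{T^2}{y^p+T}=\frac{T^2}{x^{pq}+T}.$$
Hence $y^p=x^{pq}$, and $y=x^q$. ∎

## 3. Integrality

From now on, assume that $C$ has an extension of degree $p$. Let $\kappa$ be the residue field of $\mathfrak p$. It is a finite extension of $k$.

**Lemma 4.** *There is a power $Q>1$ of $p$ such that $a^Q-a=1$ has no solution in $\kappa$.*

*Proof.* Inside an algebraic closure of $\kappa$, let $\Lambda$ be the union of the extensions of $\mathbb F_p$ of $p$-power degree. An algebraic extension of $\Lambda$ has no extension of degree $p$, so $\Lambda\not\subseteq C$. Thus $\Lambda\cap k$ is a proper subfield of $\Lambda$, and is therefore finite. By Galois theory, $[k\Lambda:k]=[\Lambda:\Lambda\cap k]=\infty$. Hence $\Lambda\not\subseteq\kappa$.

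Choose $Q=p^{p^j}$ with $\mathbb F_{Q^p}\not\subseteq\kappa$. If $a^Q=a+1$, then $a^{Q^p}=a+p=a$, so $a\in\mathbb F_{Q^p}\setminus\mathbb F_Q$. Every proper subfield of $\mathbb F_{Q^p}$ lies in $\mathbb F_Q$. So $a$ generates $\mathbb F_{Q^p}$, and $a\notin\kappa$. ∎

Fix such a $Q$, and consider the diophantine additive group
$$W=\Bigl\{\,a^Q-a+\sum_{i=1}^{Q-1}t^ib_i^Q\ :\ a,b_1,\dots,b_{Q-1}\in K\Bigr\}.$$

**Lemma 5.** *The group $W$ contains $tC[t]$. It contains no element of $\mathcal O$ with residue $1$.*

*Proof.* We show by induction on $m\ge1$ that $ct^m\in W$ for all $c\in C$. Write $c=\gamma^Q$ with $\gamma\in C$, and $m=Ql+i$ with $0\le i<Q$. Put $a=\gamma t^l$, so that $ct^m=t^ia^Q$. If $i>0$, this lies in $W$ by definition. If $i=0$, then $a\in W$ by induction, and $ct^m=(a^Q-a)+a\in W$.

Next suppose that $h=(a^Q-a)+tb_1^Q+\dots+t^{Q-1}b_{Q-1}^Q$ lies in $\mathcal O$. Those of the $Q$ summands that have a pole at $\mathfrak p$ have distinct valuations modulo $Q$, so their poles cannot cancel. Hence every summand lies in $\mathcal O$. It follows that $a\in\mathcal O$, and that $v(t^ib_i^Q)>0$ for each $i$, since this valuation cannot be $0$. So $h$ has residue $\bar a^Q-\bar a$, which is not $1$ by Lemma 4. ∎

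Following [Ph2], define
$$I=\Bigl\{x\in K:\ (1-t^{q-1})\,\frac{tx^p}{1+tx^p}\in W\ \text{ for some } q\in\{p,p^2,p^3,\dots\}\Bigr\}. \tag{4}$$
The denominator never vanishes, because $v(tx^p)\neq0$.

**Lemma 6.** *The set $I$ is diophantine with coefficients in $\mathbb F_p[t]$, and $C[t]\subseteq I\subseteq\mathcal O$.*

*Proof.* The elements $t^{q-1}$ in (4) are exactly the quotients $T/t$ with $(t^p,T)\in P(K)$. So the first claim follows from Theorem 2(a).

If $v(x)<0$, then $v(tx^p)<0$, and the expression in (4) has residue $1$ for every $q$. By Lemma 5, $x\notin I$.

If $x\in C[t]$, the polynomial $f=1+tx^p$ satisfies $f-tf'=1$. Its roots in $\overline{\mathbb F}_p$ are therefore simple and nonzero. They all lie in some $\mathbb F_q$, and then $f$ divides $1-t^{q-1}$ in $C[t]$. For this $q$, the expression in (4) lies in $tC[t]\subseteq W$. ∎

Lemma 6 is all that undecidability requires. Part (b) follows from it by commutative algebra.

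**Proof of Theorem 2(b).** We first check that $G/C(t)$ is finite. The extension $k/C$ is regular, since $C$ is perfect and algebraically closed in $k$. The fields $k$ and $G$ are algebraically independent over $C$, so regularity makes them linearly disjoint over $C$ [La, Ch. VIII, §4]. Hence $[G:C(t)]\le[K:k(t)]<\infty$.

The integral closure $R$ of $C[t]$ in $G$ is therefore a Dedekind domain and a finitely generated $C[t]$-module. It lies in $\mathcal O$. The ideal $\mathfrak m=\{a\in R:v(a)>0\}$ is maximal, and $R_{\mathfrak m}=G\cap\mathcal O$. Every element of $R_{\mathfrak m}$ has the form $a/(1+b)$ with $a\in R$ and $b\in\mathfrak m$: multiply its numerator and denominator by an inverse of the denominator modulo $\mathfrak m$.

Choose finitely many generators $\omega_i$ of $R$ and $\mu_j$ of $\mathfrak m$ as $C[t]$-modules, and put
$$\mathrm{INT}(\mathfrak p)=\Bigl\{\frac{\sum_i\omega_ix_i}{1+\sum_j\mu_jy_j}\ :\ x_i,y_j\in I\Bigr\}.$$
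This set is diophantine. It contains $R_{\mathfrak m}$ because $C[t]\subseteq I$. It lies in $\mathcal O$ because $I\subseteq\mathcal O$, so that each numerator is integral and each denominator has residue $1$. ∎

## 4. Undecidability

By the Davis–Putnam–Robinson–Matiyasevich theorem [Ma], no algorithm decides whether a polynomial equation with integer coefficients has a solution in $\mathbb N$. Call the following conditions on natural numbers *basic*:
$$a=1,\qquad a+b=c,\qquad S(a,b,q):\ \text{“$q\in\{1,p,p^2,\dots\}$ and $b=qa$”}.$$
The next lemma is a variant of a theorem of Pheidas [Ph1]. We include a proof for completeness.

**Lemma 7.** *No algorithm decides whether a finite system of basic conditions has a solution in $\mathbb N$.*

*Proof.* It suffices to express multiplication by basic conditions with auxiliary variables. We claim that $c=ab$ if and only if there are $q,r\in\{1,p,p^2,\dots\}$ and $m,i,j\in\mathbb N$ with
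$$q>a+b+c+1,\qquad m+1=q^2,\qquad r=1+m(a+mi),\qquad rb=b+m(c+mj). \tag{5}$$

If (5) holds, then $m>0$, and the last two equations give $(a+mi)b=c+mj$. So $ab\equiv c\pmod m$. The first two conditions give $ab<m$ and $c<m$, and hence $ab=c$.

Conversely, let $c=ab$. Choose $q$ large, and put $m=q^2-1$ and $r=q^{2a}=(1+m)^a$. The binomial theorem gives $r=1+ma+m^2i$ with $i\in\mathbb N$. Take $j=ib$.

Every product in (5) is a multiplication by $q$, $r$ or $m$. The first two are expressed by $S$, and $y=mx$ is equivalent to $y+x=q(qx)$. The inequality is expressed with one more variable. So (5) can be written using basic conditions. ∎

**Proof of Theorem 2(c).** Given a system of basic conditions, introduce an unknown $z_a\in I\setminus\{0\}$ for each variable $a$. Replace the three kinds of basic condition by
$$z_a=t,\qquad z_az_b=z_c,\qquad (z_a,z_b,z_q)\in\mathrm{Fr},$$
respectively. By Theorem 2(a) and Lemma 6, the new system can be converted effectively into one polynomial equation with coefficients in $\mathbb F_p[t]$.

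A solution of the original system in $\mathbb N$ gives a solution $z_a=t^a$ of the new one, because $C[t]\subseteq I$. A solution of the new system in $K$ gives a solution $a=v(z_a)$ of the original one, because $I\subseteq\mathcal O$. Lemma 7 now completes the proof of Theorem 2, and hence of Theorem 1. ∎
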